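\documentclass{amsart}
\usepackage{palatino}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{ex}{Example}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{A shorter tale of two surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beauville has obtained, from the surface of cuboids and from the Schoen surface, surfaces with $q=4$ which are canonical double coverings of a $48$-nodal intersection of four quadrics in $\P^6$. We give a shorter proof of his theorem, which needs no degeneration, no theorem on binary codes and no study of the coverings of a quadric.
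\end{abstract}

\maketitle

\section{Introduction}

This note contains a short proof of the following theorem of Beauville \cite{B4}. \emph{There are two families of minimal complex surfaces $X$ with $q=4$, $p_g=7$, $K^2=32$, whose canonical map is the quotient by an involution and has for image a complete intersection of $4$ quadrics in $\P^6$ with $48$ nodes. In the first family} (\S 2) \emph{$X$ is a quotient of a product of two curves of genus $5$, and the surface of cuboids is one of the images. In the second} (\S 3) \emph{$X$ is a suitable \'etale double covering of a given Schoen surface $S$.} Few surfaces are known whose canonical map is a multiple covering of a canonical surface; see \cite{B1} and the survey \cite{MP}.

The first family is elementary, and we only streamline its treatment. For the second one, the proof in \cite{B4} has three steps. The irregularity of $X$ is computed by degenerating $S$ to a reducible surface. The right covering is then found using symmetric line bundles, the Lefschetz formula and a lemma on binary codes. Finally four quadrics containing the canonical image are shown to meet properly, by an argument on the branch locus of a double covering of a quadric threefold. Since then the Schoen surfaces have been given explicit equations \cite{RRS}, and for one of them Rito has found the four quadrics \cite{R}; both papers use computer algebra.

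We begin with the last step. By unique factorization, two $2$-forms in a suitable eigenspace already produce the complete intersection, whatever the invariants of $X$ may be. This bounds the dimension of that eigenspace by $2$, and the bound gives $q(X)=4$ by linear algebra. The right covering is then found by averaging a number of fixed points.

The surfaces, the four quadrics and the use of the Lefschetz formula are taken from \cite{B4}. The equation $b^2=ac$ below is the simplest case of the relation between even sets of nodes and symmetric determinants \cite{C1}. Taking the wedge product with a twisted $1$-form is a classical device (see for instance \cite{B3}), and our averaging is the usual computation of the mean weight of a linear code.

\section{The surface of cuboids and its family}

Let $a,b,c$ be quadratic forms in $x,y$ such that $abc$ has $6$ distinct zeros in $\P^1$. The equations
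\begin{equation}\label{curve}
u^2=a(x,y)\ ,\qquad v^2=b(x,y)\ ,\qquad w^2=c(x,y)
\end{equation}
define a smooth canonical curve $C\subset\P^4$ of genus $5$. Let $\Gamma_+\cong(\Z/2)^3$ be the group of sign changes of $u,v,w$, and $\Gamma\cong(\Z/2)^2$ the subgroup of elements of determinant $1$. At a point of $C$ we have $(x,y)\neq(0,0)$, and at most one of $u,v,w$ vanishes. So each of the three elements which change a single sign fixes $8$ points, and the other nontrivial elements fix none. In particular $\Gamma$ acts freely.

\begin{prop}
Let $C,C'$ be two curves of the form \eqref{curve}, and let $X=(C\times C')/\Gamma$, the action being diagonal. Then $X$ is minimal of general type, with $q=4$, $p_g=7$, $K^2=32$. Its canonical map is the quotient by $\Gamma_+/\Gamma\cong\Z/2$, and the image is a complete intersection of $4$ quadrics in $\P^6$ with $48$ nodes.
\end{prop}

\pr The covering $C\times C'\rightarrow X$ is \'etale of degree $4$, so $K_X$ is ample, $K_X^2=32$ and $\chi(\O_X)=4$.

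Let $R,R'$ be the homogeneous coordinate rings of $C,C'$; primed letters refer to $C'$. The canonical ring of $C\times C'$ is $\bigoplus_n R_n\otimes R'_n$. This identification is $\Gamma_+$-equivariant, because adjunction twists the action on each factor by the determinant, and the two signs cancel. As a $\CC[x,y]$-module $R$ is free on the monomials $u^iv^jw^k$ with $i,j,k\in\{0,1\}$, which afford the $8$ characters of $\Gamma_+$. Put
\[(z_0,z_1,z_2,z_3)=(xx',xy',yx',yy')\ ,\qquad (U,V,W)=(uu',vv',ww')\ .\]
The $\Gamma_+$-invariant subring of $\bigoplus_n R_n\otimes R'_n$ is then free over $\CC[z_0,\ldots,z_3]/(z_0z_3-z_1z_2)$, with basis the $8$ monomials $U^iV^jW^k$. Hence $(C\times C')/\Gamma_+$ is the surface in $\P^6$ with equations
\[z_0z_3=z_1z_2\ ,\qquad U^2=aa'\ ,\qquad V^2=bb'\ ,\qquad W^2=cc'\ ,\]
where $aa',bb',cc'$ are written as quadratic forms in $z_0,\ldots,z_3$.

Since $u,v,w$ afford the three nontrivial characters of $\Gamma$, these $7$ coordinates form a basis of $(R_1\otimes R'_1)^\Gamma=H^0(X,K_X)$. Thus $p_g=7$, $q=4$, and the canonical map is the quotient by $\Gamma_+/\Gamma$. This group has $3\cdot 8^2/4=48$ fixed points on $X$, which give $48$ nodes.\qed

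\begin{ex}
Following \cite{B4}, take $C'=C$ and $(a,b,c)=(xy,\,x^2-y^2,\,x^2+y^2)$. Set $z_0=d+e_1$, $z_3=d-e_1$, $z_1=e_2+ie_3$, $z_2=e_2-ie_3$. The equations become
\[d^2=e_1^2+e_2^2+e_3^2\ ,\quad U^2=e_2^2+e_3^2\ ,\quad (V/2)^2=e_1^2+e_3^2\ ,\quad (W/2)^2=e_1^2+e_2^2\ .\]
They relate the edges $e_1,e_2,e_3$ of a rectangular box to its diagonals: this is the surface of cuboids \cite{ST}.
\end{ex}

\section{The Schoen surface and its double coverings}

Let $S$ be a Schoen surface \cite{S}. We use only the following facts:

\smallskip
a) $K_S^2=16$, $p_g=5$ and $q=4$.

b) The canonical map of $S$ is a morphism, namely the quotient by an involution $i_S$ with $40$ fixed points. Its image $\Xi\cong S/i_S$ is a complete intersection of a quadric and a quartic in $\P^4$, with $40$ nodes.

c) If $\omega,\omega'\in H^0(S,\Omega^1_S)$ are linearly independent, then $\omega\wedge\omega'\neq0$. By the Castelnuovo--de Franchis theorem, this means that $S$ does not map onto a curve of genus $\geq2$.

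\smallskip
Properties a) and b) are also the starting point of \cite{B4}. Property b) is proved in \cite{CMR} for a general member of Schoen's family, and as in \cite{B4} it is understood that $S$ satisfies it. Property c) is well known \cite{CMR}. It is not an additional hypothesis, since it follows from a) and b) (Remark \ref{pencil}).

Let us write down the quadric containing $\Xi$. The kernel $N$ of $\bigwedge^2H^0(S,\Omega^1_S)\rightarrow H^0(S,K_S)$ is nonzero by a), and $\P(N)$ misses the Pl\"ucker quadric by c). So $N$ is a line, spanned by $\omega_1\wedge\omega_2-\omega_3\wedge\omega_4$ for some basis $(\omega_j)$ of $H^0(S,\Omega_S^1)$. The forms
\[x_0=\omega_1\wedge\omega_2\ ,\quad x_1=\omega_1\wedge\omega_3\ ,\quad x_2=\omega_2\wedge\omega_4\ ,\quad x_3=\omega_1\wedge\omega_4\ ,\quad x_4=\omega_2\wedge\omega_3\]
are therefore a basis of $H^0(S,K_S)$, and they satisfy the Pl\"ucker relation $Q:=x_0^2-x_1x_2+x_3x_4=0$. The quotient of a complex polynomial ring by a quadratic form of rank $\geq5$ is factorial (Klein--Nagata, \cite{N}). Thus \emph{the ring $\CC[x_0,\ldots,x_4]/(Q)$ is factorial}.

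\medskip
Let $\alpha:S\rightarrow A=\CC^4/\Lambda$ be the Albanese map, chosen so that one fixed point $o$ of $i_S$ goes to $0$. As $H^1(\Xi,\O_\Xi)=0$, the involution $i_S$ acts by $-1$ on $H^1(S,\O_S)$ and on $H^0(S,\Omega^1_S)$; hence $\alpha\circ i_S=-\alpha$. For a nontrivial character $\eps:\Lambda\rightarrow\{\pm1\}$ we put
\[B=\CC^4/\Ker\eps\ ,\qquad X=S\times_AB\ .\]
Then $X\rightarrow S$ is an \'etale double covering, connected because $\pi_1(S)$ maps onto $\Lambda$. These are the coverings defined by the line bundles of order $2$ on $A$. We regard forms on $S$ as forms on $X$.

Let $\tau$ be the involution of the covering. The involution $i_S$ has two lifts to $X$, namely $i_X=(i_S,-1_B)$ and $\tau i_X$. They generate a group $G\cong(\Z/2)^2$, and $X/G=\Xi$. For each lift $\sigma$ we put
\[E_\sigma=\{s\in H^0(X,K_X)\ |\ \sigma^*s=s\ ,\ \tau^*s=-s\}\ ,\]
so that
\begin{equation}\label{dec}
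H^0(X,K_X)=H^0(S,K_S)\oplus E_\sigma\oplus E_{\tau\sigma}\ .
\end{equation}

\begin{prop}\label{ci}
Suppose that $E_\sigma$ contains two linearly independent forms $u,v$. Then $(x_0,\ldots,x_4,u,v)$ embeds $X/\sigma$ in $\P^6$ as a complete intersection of $4$ quadrics, and $(u,v)$ is a basis of $E_\sigma$. In particular we always have $\dim E_\sigma\leq2$.
\end{prop}

\pr The $x_j$ identify $K_X$, with its $G$-action, to the pull back of $\O_\Xi(1)$. So the $G$-invariant sections $u^2,uv,v^2$ of $K_X^{\otimes2}$ come from $H^0(\Xi,\O_\Xi(2))$. Since $\Xi$ is a complete intersection, there are quadratic forms $a,b,c$ in the $x_j$ such that, on $X$,
\begin{equation}\label{quad}
Q(x)=0\ ,\qquad u^2=a(x)\ ,\qquad uv=b(x)\ ,\qquad v^2=c(x)\ .
\end{equation}

The quartic $b^2-ac$ vanishes on $\Xi$; let us show that it is not divisible by $Q$. Otherwise $b^2=ac$ in the factorial ring $\CC[x]/(Q)$. Write $b/a=n/m$, with $m,n$ coprime and homogeneous of the same degree. Then $an^2=cm^2$, so $m^2$ divides $a$ and $\deg m\leq1$. If $\deg m=0$, then $v/u=b/a$ is constant. If $\deg m=1$, then $u$ is a scalar multiple of $m$, hence is $\tau$-invariant. Both are impossible. Therefore \emph{the ideal of $\Xi$ is generated by $Q$ and $b^2-ac$}.

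Let $\Sigma\subset\P^6$ be the subscheme defined by \eqref{quad}. It misses the line $x=0$, so projection from that line gives a finite morphism $p:\Sigma\rightarrow\Xi$. Thus $\Sigma$ is a complete intersection surface. Over the open subset $a\neq0$ of $\Xi$ its equations reduce to $u^2=a$ and $v=bu/a$, so $p$ is \'etale of degree $2$ there; the same holds over $c\neq0$. At a point of $\Xi$ where $a=c=0$ we have also $b=0$, so $b^2-ac$ vanishes doubly and the point is singular on $\Xi$. Hence $p$ is \'etale over the smooth locus of $\Xi$, and $\Sigma$ has isolated singularities. Being a complete intersection, it is normal and connected, thus irreducible.

Now $(x,u,v)$ defines a morphism $X/\sigma\rightarrow\Sigma$ between two irreducible double coverings of $\Xi$. It is finite of degree $1$ and $\Sigma$ is normal, so it is an isomorphism. It follows that $H^0(S,K_S)\oplus E_\sigma=H^0(X,K_X)^\sigma$ is equal to $H^0(\Sigma,\O_\Sigma(1))$, which is spanned by the $7$ coordinates.\qed

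\begin{prop}\label{irr}
For every $\eps\neq1$, the surface $X$ is minimal of general type, with $q=4$, $p_g=7$, $K^2=32$.
\end{prop}

\pr Since $X\rightarrow S$ is \'etale of degree $2$, $K_X$ is ample, $K_X^2=32$ and $\chi(\O_X)=4$. It remains to exclude $q(X)>4$. In that case $G$ has an eigenvector $\eta\neq0$ in $H^0(X,\Omega^1_X)$ with $\tau^*\eta=-\eta$, and one of the two lifts $\sigma$ satisfies $\sigma^*\eta=-\eta$. The map $\omega\mapsto\omega\wedge\eta$ sends $H^0(S,\Omega^1_S)$, of dimension $4$, into $E_\sigma$, of dimension $\leq2$. So its kernel contains two independent forms $\omega,\omega'$. Both are proportional to $\eta$ at a general point, hence $\omega\wedge\omega'=0$, contrary to c).\qed

\begin{prop}\label{main}
There exists $\eps\neq1$ for which $i_X$ has $48$ fixed points. For any such $\eps$, the canonical map of $X$ is the quotient by $i_X$, and its image is a complete intersection of $4$ quadrics in $\P^6$ with $48$ nodes.
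\end{prop}

\pr Let $\sigma$ be a lift of $i_S$, and $\nu(\sigma)$ the number of its fixed points. These are isolated, so the holomorphic Lefschetz formula (\cite{GH}, Ch.\ 3, \S4) reads $\nu(\sigma)/4=\sum_k(-1)^k\Tr\bigl(\sigma^*|H^k(X,\O_X)\bigr)$. By Proposition \ref{irr} and \eqref{dec}, the three traces are $1$, $-4$ and $3+2\dim E_\sigma$. Hence
\begin{equation}\label{lef}
\nu(\sigma)=32+8\dim E_\sigma\ \in\{32,40,48\}\ .
\end{equation}
If $\nu(\sigma)=48$, then $\dim E_\sigma=2$ and $E_{\tau\sigma}=0$. The embedding of Proposition \ref{ci} is then given by the complete canonical system of $X$, and its image $X/\sigma$ has $48$ nodes.

So we need only find $\eps$ with $\nu(i_X)>40$. For each of the $40$ fixed points $s$ of $i_S$, choose $\lambda_s\in\Lambda$ such that $\alpha(s)$ is the class of $\lambda_s/2$, with $\lambda_o=0$. The two points of $X$ above $s$ are fixed by $i_X$ if $\eps(\lambda_s)=1$, and exchanged otherwise. Thus $\nu(i_X)-40=\sum_s\eps(\lambda_s)$. The sum of $\eps(\lambda)$ over the $255$ nontrivial characters is $255$ if $\lambda\in2\Lambda$, and $-1$ otherwise. Therefore
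\[\sum_{\eps\neq1}\ \sum_s\eps(\lambda_s)\ \geq\ 255-39\ >\ 0\ ,\]
and one of the inner sums is positive.\qed

\medskip
This completes the proof of the theorem.

\begin{rem}\label{pencil}
Here is how c) follows from a) and b). Let $S\rightarrow D$ be a fibration onto a curve of genus $g\geq2$, with connected general fibre $F$ of genus $h$. The map $S\rightarrow D\subset JD$ factors through $\alpha$, so $i_S$ induces on $D$ an involution which acts by $-1$ on $1$-forms, that is, a hyperelliptic involution. Then $F\cap i_S(F)=\varnothing$, so by b) the canonical map of $S$ embeds $F$. Hence $F$ is not hyperelliptic, and $h\geq3$. Now $2=\chi(\O_S)\geq(g-1)(h-1)$, and equality implies that all fibres are smooth and isomorphic \cite{B2}. So $g=2$, and every fibre is a non-hyperelliptic curve of genus $3$. By the Hurwitz formula, $i_S$ has at most $4$ fixed points on each of the $6$ fibres that it preserves. This gives $40\leq24$, a contradiction.
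\end{rem}

\begin{rem}
One can also count the coverings. Since $\alpha$ is an embedding \cite{S}, the $\lambda_s$ are distinct modulo $2\Lambda$, and orthogonality of characters gives
\[\sum_{\eps\neq1}\Bigl(\sum_s\eps(\lambda_s)\Bigr)^2=256\cdot40-40^2=135\cdot 8^2\ .\]
By \eqref{lef} each inner sum is $0$ or $\pm8$, and $\nu(i_X)+\nu(\tau i_X)=80$. So for exactly $135$ of the $255$ coverings one of the two lifts has $48$ fixed points, and the canonical map is as in the theorem. For the other $120$, both $E_{i_X}$ and $E_{\tau i_X}$ are nonzero; the canonical map then separates the points of a general $G$-orbit, and is birational.
\end{rem}

\begin{rem}
We recover the fact, noted in \cite{B4}, that a surface of \S2 is never homeomorphic to a surface $X$ of this section. The former maps onto the genus $2$ curve $C/\Gamma$. The latter maps onto no curve of genus $\geq2$, by c), because all its $1$-forms come from $S$. The existence of such a map depends only on the topology \cite{C2}.
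\end{rem}

\begin{thebibliography}{CMR}

\bibitem[B1]{B1} A. Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}. Invent. Math. \textbf{55} (1979), 121--140.

\bibitem[B2]{B2} A. Beauville, \emph{L'in\'egalit\'e $p_g\geq2q-4$ pour les surfaces de type g\'en\'eral}. Appendix to O. Debarre, \emph{In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France \textbf{110} (1982), 319--346.

\bibitem[B3]{B3} A. Beauville, \emph{Annulation du $H^1$ et syst\`emes paracanoniques sur les surfaces}. J. Reine Angew. Math. \textbf{388} (1988), 149--157.

\bibitem[B4]{B4} A. Beauville, \emph{A tale of two surfaces}. Adv. Stud. Pure Math. \textbf{74} (2017), 1--10. We refer to the version arXiv:1303.1910.

\bibitem[C1]{C1} F. Catanese, \emph{Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications}. Invent. Math. \textbf{63} (1981), 433--465.

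\bibitem[C2]{C2} F. Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}. Invent. Math. \textbf{104} (1991), 263--289.

\bibitem[CMR]{CMR} C. Ciliberto, M. Mendes Lopes, X. Roulleau, \emph{On Schoen surfaces}. Comment. Math. Helv. \textbf{90} (2015), 59--74.

\bibitem[GH]{GH} P. Griffiths, J. Harris, \emph{Principles of algebraic geometry}. Wiley, New York, 1978.

\bibitem[MP]{MP} M. Mendes Lopes, R. Pardini, \emph{On the degree of the canonical map of a surface of general type}. arXiv:2103.01912.

\bibitem[N]{N} M. Nagata, \emph{A remark on the unique factorization theorem}. J. Math. Soc. Japan \textbf{9} (1957), 143--145.

\bibitem[R]{R} C. Rito, \emph{Examples of surfaces with canonical map of degree $4$}. \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Article 10.

\bibitem[RRS]{RRS} C. Rito, X. Roulleau, A. Sarti, \emph{Explicit Schoen surfaces}. Algebr. Geom. \textbf{6} (2019), 410--426.

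\bibitem[S]{S} C. Schoen, \emph{A family of surfaces constructed from genus $2$ curves}. Internat. J. Math. \textbf{18} (2007), 585--612.

\bibitem[ST]{ST} M. Stoll, D. Testa, \emph{The surface parametrizing cuboids}. arXiv:1009.0388.

\end{thebibliography}
\end{document}
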